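\documentclass[pre,aps,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\erf}{erf}
\begin{document}
\title{Exact heat-transfer statistics for a pulse in a thermal background
in the weakly asymmetric Kipnis--Marchioro--Presutti model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The exactly solved nonstationary problems of driven heat transport start either
from a pulse in an empty system or from a thermal state with no pulse. Here we
solve the macroscopic fluctuation theory (MFT) of the weakly asymmetric
Kipnis--Marchioro--Presutti model when both are present. The pulse energy, the
temperatures on its two sides, the drive and the observation point are arbitrary.
The problem reduces to the Wiener--Hopf factorization of one explicit scalar
function, and a virial identity gives the action in closed form. For heat transfer
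through the release point, the rate function follows parametrically from real
quadratures. The tail of the distribution is exponential along the drive and has
exponent $3/2$ against it. We also solve the corresponding problem for the weakly
asymmetric inclusion process.
\end{abstract}
\maketitle

In macroscopic fluctuation theory (MFT)~\cite{MFT}, the probability of a rare
transfer of heat or mass is set by the cost of an optimal history. On an infinite
line this cost remembers how the initial state was prepared, even at long
times~\cite{DGb}. A deterministic deposit of energy and a thermal state impose
different temporal boundary conditions, and they have been treated separately. Yet
the simplest heat-pulse experiment involves both, since energy is deposited into a
medium that is already warm. The two contributions to the transferred heat are not
independent: they are moved by the same noise and, under a drive, they advect each
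other.

For thermal step initial states, Derrida and Gerschenfeld found the current
statistics of the symmetric exclusion process~\cite{DGa} and extended them to all
quadratic mobilities~\cite{DGb}. Mallick, Moriya, and Sasamoto recovered the
exclusion result by the inverse scattering method (ISM)~\cite{MMS}. Krajenbrink and
Le Doussal (KLD) included a weak drive, starting from microscopic formulas, and
showed that the driven MFT equations are integrable~\cite{KLD}. For a pulse in an
empty system, Bettelheim, Smith, and Meerson (BSM) solved the symmetric
Kipnis--Marchioro--Presutti (KMP) model by the ISM~\cite{BSM,BSM2}; see also
Refs.~\cite{KLDcross,BM}. Meerson recently solved the weakly asymmetric version by
mapping it canonically onto the BSM problem~\cite{M}. He then treated a pulse in a
driven zero-range process by the ISM~\cite{MZ}. To our knowledge, a pulse in a
fluctuating background has not been solved, even without a drive.

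Here we solve this problem for the weakly asymmetric KMP model. The mapping of
Ref.~\cite{M} does not suffice, because it turns a uniform background into an
exponential one and does not preserve the thermal initial condition. We work instead
with a Lax pair of the driven equations. Its spatial part can be integrated
explicitly on a thermal half-line, across the pulse, and at the observation time.
This determines the scattering data up to two numbers, for which we find two closed
equations. The results of Refs.~\cite{M,MZ} and the current statistics of
Ref.~\cite{KLD} are recovered as limits.

\emph{Model and observable.}
In the KMP model~\cite{KMP}, neighboring sites randomly share their energy. With a
weak bias $\nu$, in the units of Ref.~\cite{M}, the coarse-grained energy density obeys
\begin{equation}
 \partial_tu=-\partial_xj,\qquad j=-\partial_xu+2\nu u^2+\sqrt2\,u\,\xi ,
 \label{eq:fhd}
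\end{equation}
where $\xi$ is unit white noise. Initially the site energies are independent
exponential variables, with mean $\rho_1$ for $x<0$ and $\rho_2$ for $x>0$, and a
fixed energy $W$ is added at the origin. We rescale $t$ by the observation time
$T\gg1$ and $x$ by $\sqrt T$, and keep $\epsilon=\nu\sqrt T$ and $w=W/\sqrt T$ fixed.
The drive parameter of Ref.~\cite{M} is our $\epsilon w$.

Define the cumulative heat $h$ by $h_x=u$, $h_t=-j$ and $h(0^-,0)=0$. We measure
\begin{equation}
 m=w-h(X,1),\qquad -\ln\mathcal P(m)\simeq\sqrt T\,s(m).
\end{equation}
Without a background, $m$ is the heat found beyond $X$. For $X=0$ it is the net heat
that crosses $x=0^+$. Reflection maps $(\epsilon,X,\rho_1,\rho_2,m)$ to
$(-\epsilon,-X,\rho_2,\rho_1,w-m)$. Unless stated otherwise, we take
$\epsilon,w,\rho_1,\rho_2>0$.

\emph{MFT formulation.}
Let $p$ be the conjugate field, with $p(-\infty,t)=0$, and let $v=-p_x$. The optimal
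history obeys~\cite{M}
\begin{equation}
 u_t=\partial_x[u_x+2u^2(v-\epsilon)],\qquad
 v_t=\partial_x[-v_x+2uv(v-2\epsilon)].
 \label{eq:mft}
\end{equation}
The constraint on $m$ and the variation of the initial background~\cite{DGb} give
\begin{equation}
 p(x,1)=\lambda\Theta(x-X),\qquad
 u(x,0)=w\delta(x)+\frac{\rho_i}{n_i(p(x,0))}.
 \label{eq:bc}
\end{equation}
Here $i=1$ for $x<0$, $i=2$ for $x>0$, and
\begin{equation}
 n_1(p)=1-\rho_1p,\qquad n_2(p)=1+\rho_2(\lambda-p).
\end{equation}
The action includes the cost of the initial fluctuation:
\begin{equation}
 s=\int_0^1\!\dd t\!\int\!\dd x\,u^2v^2
 +\int_{x\ne0}\!\dd x\left[\frac u{\rho_i}-1-\ln\frac u{\rho_i}\right]_{t=0},
 \qquad \partial_ms=\lambda .
 \label{eq:action}
\end{equation}

We consider \emph{regular} solutions. These have $u>0$ and are smooth for $0<t<1$.
The fields $u-\rho_i$ and $v$, with their derivatives, decay faster than any
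exponential of $|x|$. Apart from the two delta functions, the fields at $t=0$ and
$t=1$ are bounded and piecewise smooth. As in the earlier ISM solutions, we assume
that the optimal history is regular and lies on the family of solutions continuously
connected to $\lambda=0$.

\emph{Scattering problem.}
Equations~\eqref{eq:mft} preserve the scattering data of the linear system
\begin{equation}
 \psi_x=\begin{pmatrix}-\kappa/2-\epsilon u&-\kappa v\\
 u&\kappa/2+\epsilon u\end{pmatrix}\psi ,
\end{equation}
where $\kappa$ is a spectral parameter (Appendix~\ref{app:lax}). We write
$p_0=p(0,0)$ and $n_i=n_i(p_0)$, and define
\begin{equation}
 c_i=2\epsilon\rho_i,\quad q=e^{-2\epsilon w},\quad d_i=\kappa+c_i,\quad
 f_i=\kappa n_i+c_i,\quad g=\kappa^2+\kappa X .
\end{equation}
The temporal conditions enter through the cubic polynomial
\begin{equation}
 P(\kappa)=\kappa^2(A\kappa+C),\qquad
 A\kappa+C=\frac{\lambda}{2\epsilon}\,e^{2\epsilon(w-m)}\,(n_1f_2-qn_2f_1).
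 \label{eq:P}
\end{equation}
In Appendix~\ref{app:scat} we show that the two conserved scattering amplitudes
$a_\pm(\kappa)$ are entire functions, and that
\begin{gather}
 a_+a_-=d_1d_2\,(1+\Omega),\qquad \Omega=\frac{Pe^{g}}{d_1d_2},
 \label{eq:WH}\\
 a_+f_1\equiv d_1f_2,\qquad a_-f_2\equiv d_2f_1\pmod P .
 \label{eq:cong}
\end{gather}
The last line means that the difference of the two sides, divided by $P$, is entire.
The ratio $a_+/d_2$ tends to a nonzero constant at infinity in every right
half-plane, and so does $a_-/d_1$ in every left half-plane.

Equation~\eqref{eq:WH} is thus a scalar Wiener--Hopf problem. It contains only two
unknown numbers, $m$ and $p_0$, and Eq.~\eqref{eq:cong} fixes them.

\emph{Exact heat-transfer statistics.}
Let $\mathcal C$ be a contour from $-i\infty$ to $i\infty$. It leaves $-c_2$ and the
zeros of $a_+$ on its left, and $-c_1$ and the zeros of $a_-$ on its right. At small
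$\lambda$ it is a vertical line between $-c_2$ and $-c_1$ if $\rho_1<\rho_2$. If
$\rho_1>\rho_2$, it is a line to the right of both points, together with a clockwise
loop around $-c_1$. As $\lambda$ changes, $\mathcal C$ is deformed so that no zero
crosses it. When it is pinched, as for $\rho_1=\rho_2$, one first extracts a rational
factor, as in Eq.~\eqref{eq:aminus} below.

Equation~\eqref{eq:cong} gives $a_+(0)=c_2$ and $a_-(0)=c_1$. By Cauchy's formula,
$a_+=d_2e^{\Phi}$ on the right of $\mathcal C$ and $a_-=d_1e^{-\Phi}$ on its left, with
\begin{equation}
 \Phi(\kappa)=\kappa\int_{\mathcal C}\frac{\dd\kappa'}{2\pi i}\,
 \frac{\ln[1+\Omega(\kappa')]}{\kappa'(\kappa-\kappa')}.
 \label{eq:Phi}
\end{equation}
Since $\Omega$ vanishes at the roots of $P$, it does not matter on which side these
roots lie. We impose Eq.~\eqref{eq:cong} at the double root $\kappa=0$ and at the
root $\kappa_0=-C/A$:
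\begin{equation}
 \lambda=-2\epsilon\int_{\mathcal C}\frac{\dd\kappa}{2\pi i}\,
 \frac{\ln(1+\Omega)}{\kappa^2},\qquad
 e^{\Phi(\kappa_0)}=\left.\frac{d_1f_2}{d_2f_1}\right|_{\kappa=\kappa_0}.
 \label{eq:cond}
\end{equation}
These two equations determine $m(\lambda)$ and $p_0(\lambda)$. The trivial solution
$\kappa_0=0$ of the second one must be divided out: at a triple root,
Eq.~\eqref{eq:cong} requires one more derivative to match.

A virial identity (Appendix~\ref{app:action}) gives the action of any regular solution:
\begin{equation}
 s=\int_{\mathcal C}\frac{\dd\kappa}{2\pi i}\left(2+\frac X\kappa\right)
 \ln(1+\Omega)+\frac{N_1}{\rho_1}+\frac{N_2}{\rho_2}.
 \label{eq:s}
\end{equation}
Here $N_i$ is the initial excess of background heat on side $i$. It is read off from
\begin{equation}
 a_-(-c_1)=\lambda\rho_1c_1\,e^{2\epsilon(N_1+w-m)+g(-c_1)},\qquad
 a_+(-c_2)=-\lambda\rho_2c_2\,e^{-2\epsilon(N_2+m)+g(-c_2)}.
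 \label{eq:N}
\end{equation}
Equations~\eqref{eq:cond}--\eqref{eq:N} are our main result.

For $X=0$ there is no need to track the contour. In Appendix~\ref{app:zeros} we prove
that no zero of $a_\pm$ ever reaches the imaginary axis. Along the entire family,
$a_+$ has no zeros in the right half-plane, and $a_-$ has exactly one zero in the left
half-plane, at a real point $-z$. Hence, for $\operatorname{Re}\kappa\le0$,
\begin{equation}
 a_-=c_1\Bigl(1+\frac\kappa z\Bigr)e^{-\Psi(\kappa)},\qquad
 \Psi(\kappa)=\kappa\int_{-\infty}^\infty\frac{\dd k}{2\pi}\,
 \frac{\ln[1+\Omega(ik)]}{k(k+i\kappa)},
 \label{eq:aminus}
\end{equation}
with the principal logarithm. For $\operatorname{Re}\kappa\ge0$,
$a_+=d_1d_2e^{\Psi}/[c_1(1+\kappa/z)]$. The closed equations become
\begin{gather}
 (z-c_1)(z-c_2)=z^2(Az-C)e^{z^2},\label{eq:z}\\
 \frac{\lambda}{2\epsilon}=\frac1{c_1}-\frac1z
 +\int_{-\infty}^\infty\frac{\dd k}{2\pi k^2}\ln|1+\Omega(ik)|,\label{eq:lam}\\
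 (\kappa_0+c_2)f_1(\kappa_0)=c_1\Bigl(1+\frac{\kappa_0}z\Bigr)
 e^{-\Psi(\kappa_0)}f_2(\kappa_0),\label{eq:p0}
\end{gather}
and the rate function is
\begin{equation}
\begin{split}
 s={}&2(c_1-z)+\int_{-\infty}^\infty\frac{\dd k}{\pi}\ln|1+\Omega(ik)|
 +\frac1{c_1}\left[\ln\frac{1-c_1/z}{\lambda\rho_1}
   +2\epsilon(m-w)-c_1^2-\Psi(-c_1)\right]\\
 &+\frac1{c_2}\left[\ln\frac{\lambda\rho_1(1-c_2/z)}{Ac_2-C}
   -2\epsilon m-\Psi(-c_2)\right].
\end{split}
\label{eq:s0}
\end{equation}
These formulas hold for either order of the temperatures, and also for $\rho_1=\rho_2$.

The solution is parametric in $z$ and $\kappa_0$. Equation~\eqref{eq:z} gives $A$ and
$C=-A\kappa_0$, and Eq.~\eqref{eq:lam} gives $\lambda$. Equation~\eqref{eq:p0} is
linear in $p_0$. Finally, Eq.~\eqref{eq:P} gives $w$ and $m$. At fixed $w$, only one
scalar equation has to be solved.

\emph{Typical fluctuations.}
Define
\begin{equation}
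 Z_1=\tfrac12e^{c_1^2-c_1X}\erfc\bigl(\tfrac X2-c_1\bigr),\qquad
 Z_2=\tfrac q2e^{c_2^2-c_2X}\erfc\bigl(c_2-\tfrac X2\bigr),\qquad
 \hat Z=\frac q{d_2}-\frac1{d_1},
\end{equation}
and $Z_*=Z_1+Z_2$. Expanding Eq.~\eqref{eq:cond} in $\lambda$ gives
$s\simeq(m-\bar m)^2/(2\chi)$, where $\bar m=w+\ln Z_*/(2\epsilon)$ and
\begin{equation}
 2\epsilon Z_*^2\chi=\rho_2Z_2^2-\rho_1Z_1^2
 -\frac{(q\rho_1Z_1+\rho_2Z_2)^2}{q(\rho_2-\rho_1)}
 +\frac1{4\epsilon}\int_{\mathcal C}\frac{\dd\kappa}{2\pi i}\,\kappa^2\hat Z^2e^{2g}.
 \label{eq:chi}
\end{equation}
The poles of the last two terms at $\rho_1=\rho_2$ cancel. In
Appendix~\ref{app:checks} we derive $\bar m$ and $\chi$ directly from
Eq.~\eqref{eq:fhd}, without the ISM, and find agreement for all parameter values.

\emph{Tail asymptotics.}
With a background, $m$ is unbounded. For $X=0$, the asymptotic solutions of
Eqs.~\eqref{eq:z}--\eqref{eq:s0} are (Appendix~\ref{app:tails})
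\begin{align}
 s&\simeq\frac1{\rho_1}\left(\sqrt{m-w}-\sqrt{2\epsilon}\,\rho_1\right)^2,
 &m&\to+\infty,\label{eq:right}\\
 s&\simeq\frac4{3\pi}\,(2\epsilon|m|)^{3/2}, &m&\to-\infty.\label{eq:left}
\end{align}
The corrections to Eq.~\eqref{eq:right} are exponentially small in $m$. In this tail
the whole pulse is carried across the origin and $\rho_2$ drops out. In an empty
system the two tails agree at leading order and do not depend on the drive~\cite{M}.
In a warm medium they have different exponents.

\emph{Empty and undriven systems.}
For $\rho_1=\rho_2=0$ and $X=0$, Eq.~\eqref{eq:WH} reads
$a_+a_-=\kappa^2(1+A\kappa e^{\kappa^2})$. This is the BSM factorization with
multiplier $A=\lambda e^{2\epsilon(w-m)}(1-q)/(2\epsilon)$. Comparing the slope of
$a_+/\kappa$ at $\kappa=0$ with Eq.~\eqref{eq:term} gives
\begin{equation}
 \frac{e^{2\epsilon m}-1}{e^{2\epsilon w}-1}=\frac12+
 \int\frac{\dd k}{4\pi Ak^2}\ln\bigl(1+A^2k^2e^{-2k^2}\bigr),\qquad
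 s=\int\frac{\dd k}{2\pi}\ln\bigl(1+A^2k^2e^{-2k^2}\bigr).
\end{equation}
This is the result of Ref.~\cite{M}, whose dilogarithmic action takes the form above
after an integration by parts.

Now keep the background, and set $\epsilon=X=0$. Then $A=\lambda wn_1n_2$, and $C$
equals $\omega=(1-\lambda\rho_1)(1+\lambda\rho_2)-1$. One equation remains
(Appendix~\ref{app:tails}):
\begin{equation}
 \frac1\omega\ln\left[\frac{n_1}{n_2}
 \sqrt{\frac{1+\lambda\rho_2}{1-\lambda\rho_1}}\right]
 =\int_{-\infty}^\infty\frac{\dd k}{2\pi}\int_0^1
 \frac{\operatorname{sgn}(A)\,\tau\,\dd\tau}{(e^{k^2/A^2}+\tau\omega)^2+\tau^2k^2}.
 \label{eq:undriven}
\end{equation}
For every $w$ and every $-1/\rho_2<\lambda<1/\rho_1$, it has exactly one root $p_0$
between $0$ and $\lambda$. The cumulant generating function $\mu=\lambda m-s$ obeys
$\partial_w\mu=p_0$, so that
\begin{equation}
 \mu(\lambda)=-\int_{-\infty}^\infty\frac{\dd k}\pi\ln\bigl(1+\omega e^{-k^2}\bigr)
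 +\int_0^wp_0(\lambda,w')\,\dd w' .
\end{equation}
The first term is the known value at $w=0$~\cite{DGb}, written in our units.

\emph{Inclusion process.}
The weakly asymmetric inclusion process has mobility $\sigma=2u(u+\alpha)$ with
$\alpha=1$. We keep $\alpha$ general, so that the KMP model is the case $\alpha=0$.
Put $\bar\kappa=\kappa-2\epsilon\alpha$ and $E(p)=(e^{\alpha p}-1)/\alpha$, and replace
the earlier definitions by
\begin{equation}
\begin{gathered}
 n_1=1-\rho_1E(p),\quad n_2=1-\rho_2E(p-\lambda),\quad r_i=-\partial_pn_i,\quad
 f_i=\kappa n_i+2\epsilon r_i,\quad g=\kappa\bar\kappa+\kappa X,\\
 P=\kappa\bar\kappa(A\kappa+C),\qquad
 A\kappa+C=\frac{E(\lambda)}{2\epsilon}\,e^{2\epsilon(w-m)-\alpha p_0}
 (n_1f_2-qn_2f_1)\big|_{p=p_0}.
\end{gathered}
\label{eq:sip}
\end{equation}
The thermal initial condition is now $u=r_i/n_i$. Equations~\eqref{eq:WH} and
\eqref{eq:cong} remain valid; Appendices~\ref{app:lax} and \ref{app:scat} treat this
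general case. The factorization is now normalized at $\bar\kappa=0$, and the
conditions become
\begin{equation}
 e^{\Phi(0)}=e^{-\alpha\lambda},\quad
 e^{\Phi(\kappa_0)}=\left.\frac{d_1f_2}{d_2f_1}\right|_{\kappa_0},\qquad
 \Phi(\kappa)=\bar\kappa\int_{\mathcal C}\frac{\dd\kappa'}{2\pi i}
 \frac{\ln[1+\Omega(\kappa')]}{\bar\kappa'(\kappa-\kappa')}.
 \label{eq:sipcond}
\end{equation}
They determine $m(\lambda)$, and then $s=\int_{\bar m}^m\lambda\,\dd m$.

Two limits test these equations. First let $w=0$. Then
$A\kappa+C=\{[1-\rho_1E(\lambda)][1-\rho_2E(-\lambda)]-1\}e^{-2\epsilon m}$, and only
the first condition is needed. Set $\alpha=1$ and $\kappa=2\epsilon y$, and change the
signs of $\rho_i$ and $m$, which turns inclusion into exclusion. The condition becomes
the parametric equation that KLD obtained from the microscopic exclusion
process~\cite{KLD}.

Next let $\rho_1=\rho_2=0$. Then $\Omega=A\bar\kappa e^g$, and we keep the origin on
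the right of $\mathcal C$. Equation~\eqref{eq:term} at $\kappa=0$ gives
\begin{equation}
 e^{\Phi(0)}=1-(1-e^{-\alpha\lambda})(1-e^{-2\epsilon m}),\qquad
 (1-2\epsilon\alpha A)e^{-\Phi(0)}=1-(e^{\alpha\lambda}-1)(e^{2\epsilon(w-m)}-1).
\end{equation}
With $A$ as a parameter, these equations solve the driven version of the problem of
Ref.~\cite{BM}. In the dilute limit $\epsilon\alpha\to\infty$, with
$X=2\epsilon\alpha$, we have $\Omega\to-2\epsilon\alpha Ae^{\kappa^2}$. This function
is even, so the two left-hand sides coincide, and
$e^{2\epsilon m}=(1+e^{\alpha\lambda+2\epsilon w})/(1+e^{\alpha\lambda})$. Up to the
sign of the drive, this is Eq.~(40) of Ref.~\cite{MZ}.

\emph{Discussion.}
We have solved a five-parameter family of nonstationary MFT problems, labeled by
$w$, $\rho_1$, $\rho_2$, $\epsilon$ and $X$. The pulse problem and the thermal step
problem lie on its boundaries. The combination is solvable because a thermal
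half-line carries an explicit solution of the linear problem, while the pulse acts on
that solution by a triangular matrix. The pulse adds just one root, $\kappa_0$, to the
scattering data, and this root supplies the one extra equation that is needed.

The derivation is within MFT. Equations~\eqref{eq:cond}--\eqref{eq:N} hold for every
regular solution, with the contour appropriate to it. We have not proved that the
family connected to $\lambda=0$ extends to all $m$, or that no other saddle point has a
lower action. Equations~\eqref{eq:right} and \eqref{eq:left} give the physical tails
under this assumption. A deterministic background of nonzero density has no explicit
half-line solution of the kind used here and remains open, as does the analogous
exclusion problem away from half filling~\cite{Mc}.

\emph{Data availability.}
All results are analytical. No numerical computations were performed.

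\appendix

\section{Lax pair}\label{app:lax}
For $\sigma=2u(u+\alpha)$, the MFT equations are $u_t=\mathcal F_x$ and
$v_t=\mathcal G_x$, where
\begin{equation}
 \mathcal F=u_x+\sigma(v-\epsilon),\qquad
 \mathcal G=-v_x+(2u+\alpha)v(v-2\epsilon).
\end{equation}
Put $d=\kappa+2\epsilon u-\alpha v$ and $\Gamma=\bar\kappa-2\epsilon u+(2u+\alpha)v$.
Consider $\psi_x=\mathsf L\psi$ and $\psi_t=\mathsf M\psi$, with
\begin{equation}
 \mathsf L=\begin{pmatrix}-d/2&-\bar\kappa v\\u&d/2\end{pmatrix},\qquad
 \mathsf M=\Gamma\mathsf L+\partial_x
 \begin{pmatrix}-\epsilon u-\alpha v/2&\bar\kappa v\\
 u&\epsilon u+\alpha v/2\end{pmatrix}.
\end{equation}
The $21$ and $12$ entries of $\mathsf L_t-\mathsf M_x+[\mathsf L,\mathsf M]$ are
$u_t-\mathcal F_x$ and $-\bar\kappa(v_t-\mathcal G_x)$. The identity
\begin{equation}
 d\Gamma+2\epsilon u_x+\alpha v_x
 =\kappa\bar\kappa+2\bar\kappa uv+2\epsilon\mathcal F-\alpha\mathcal G
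 \label{eq:ident}
\end{equation}
shows that the $22$ entry is
$\epsilon(u_t-\mathcal F_x)-\alpha(v_t-\mathcal G_x)/2$. The matrix is traceless, so
it vanishes on solutions.

Integrability itself is due to KLD, who gave a Landau--Lifshitz pair~\cite{KLD}. The
pair above is local in $u$ and $v$. At $\alpha=0$ it is a gauge transform of the
Kaup--Newell pair~\cite{KN,BSM} in the variables of Ref.~\cite{M}. It has the same
structure as the Levi pair used in Ref.~\cite{MZ}.

\section{Scattering data}\label{app:scat}
Let $\theta=\kappa x+\kappa\bar\kappa t+2\epsilon h+\alpha p$, so that $\theta_x=d$.
At spatial infinity $\mathsf M=\Gamma\mathsf L$, and $\theta_t=d\Gamma$ by
Eq.~\eqref{eq:ident}. We can therefore define solutions of both linear equations by
\begin{equation}
 \varphi_i\simeq\binom01e^{\theta/2},\qquad
 \zeta_i\simeq\binom{d_i}{-\rho_i}e^{-\theta/2},
\end{equation}
where $x\to-\infty$ for $i=1$ and $x\to+\infty$ for $i=2$. They are entire in
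$\kappa$, because the fields approach their limits faster than exponentially.

The determinant $[\cdot,\cdot]$ of two solutions is independent of $x$ and $t$. We
have $[\zeta_i,\varphi_i]=d_i$, and we define
\begin{equation}
 a_+=[\zeta_2,\varphi_1],\quad a_-=[\zeta_1,\varphi_2],\quad
 b=[\zeta_1,\zeta_2],\quad\tilde b=[\varphi_1,\varphi_2].
\end{equation}
The linear dependence of any three solutions gives
\begin{equation}
 a_+\zeta_1-d_1\zeta_2+b\varphi_1=0,\qquad
 d_2\zeta_1-a_-\zeta_2+b\varphi_2=0.
 \label{eq:three}
\end{equation}
Taking the determinant of the first relation with $\varphi_2$, we find
$a_+a_-=d_1d_2-b\tilde b$.

\emph{Terminal time.}
For $x\ne X$ we have $v=0$, so $\mathsf L$ is triangular. On its own side of $X$, each
$\varphi_i$ equals its asymptotic form. The components of $\zeta_i$ there are
$d_ie^{-\theta/2}$ and $d_ie^{\theta/2}\int_{\mp\infty}^xue^{-\theta}\dd x'$. Across
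$X$, the field $u$ is bounded and $v=-\lambda\delta(x-X)$, so the transfer matrix is
\begin{equation}
 e^{-\alpha\lambda/2}
 \begin{pmatrix}1&\bar\kappa E(\lambda)\\0&e^{\alpha\lambda}\end{pmatrix}.
\end{equation}
Matching gives $\tilde b=\bar\kappa E(\lambda)e^{g+2\epsilon(w-m)}$ and
\begin{equation}
 \frac{a_+}{d_2}=1+\bar\kappa E(\lambda)e^{-\alpha\lambda}
 \int_X^\infty Ye^{-\kappa(x-X)}\dd x,\qquad
 \frac{a_-}{d_1}=1+\bar\kappa E(\lambda)\int_{-\infty}^XYe^{-\kappa(x-X)}\dd x .
 \label{eq:term}
\end{equation}
Here $Y(x)=u(x,1)e^{-2\epsilon[h(x,1)-h(X,1)]}$. The integrals converge for
$\operatorname{Re}d_2>0$ and $\operatorname{Re}d_1<0$, respectively, and continue
analytically with simple poles at $d_2=0$ and $d_1=0$. Inverting them yields the
optimal final profile.

\emph{Initial time.}
On its own side of the origin,
\begin{equation}
 \zeta_i=\binom{f_i}{-r_i}e^{-\theta/2},
\end{equation}
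where $f_i$ and $r_i$ are evaluated at $p(x,0)$. This is checked by substitution,
using $\partial_pf_i=-\bar\kappa r_i$, $\partial_pr_i=\alpha r_i$ and
$uf_i=(\kappa+2\epsilon u)r_i$. The last relation is the thermal condition
$u=r_i/n_i$. Across the pulse $v$ is bounded, so the transfer matrix is
\begin{equation}
 \begin{pmatrix}e^{-\epsilon w}&0\\
 \epsilon^{-1}\sinh\epsilon w&e^{\epsilon w}\end{pmatrix}.
\end{equation}
Since $\theta(0^-,0)=\alpha p_0$ and $\theta(0^+,0)=\alpha p_0+2\epsilon w$, we obtain
\begin{equation}
 b=-\frac{\kappa}{2\epsilon}\,e^{-\alpha p_0}(n_1f_2-qn_2f_1).
\end{equation}
Thus $-b\tilde b=Pe^g$, which proves Eq.~\eqref{eq:WH}.

At $x=0^+$, the first components of $\zeta_1$ and $\zeta_2$ are $f_1$ and $f_2$ times
the common factor $e^{-\epsilon w-\alpha p_0/2}$. The first components of $\varphi_i$
vanish at $\bar\kappa=0$, where $\mathsf L$ is triangular for all $x$. For
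$\lambda\ne0$, the product $\bar\kappa b$ is a constant multiple of $P$. The first
components of Eq.~\eqref{eq:three} therefore give Eq.~\eqref{eq:cong}.

Finally, integrate by parts in Eq.~\eqref{eq:term}. At infinity in any right
half-plane, $a_+/d_2\to1+E(\lambda)e^{-\alpha\lambda}u(X^+,1)$. In any left
half-plane, $a_-/d_1\to1-E(\lambda)u(X^-,1)$. Because $\Omega\to0$ along vertical
lines, the product of these limits is $1$, and neither vanishes. Each amplitude
therefore has finitely many zeros in each such half-plane, as the construction of
$\mathcal C$ requires.

\section{The action}\label{app:action}
From here on $\alpha=0$. The ratio $y$ of the first to the second component of
$\varphi_1$ obeys $y_x=-\kappa v-y(\kappa+2\epsilon u+uy)$, and
$\ln(a_+/d_2)=\int uy\,\dd x$. For $0<t<1$ and large $\kappa$,
$y=-v+(v_x+2\epsilon uv-uv^2)/\kappa+\dots$. Hence
\begin{equation}
 \ln\frac{a_+}{d_2}=-\Pi-\frac{\mathcal H}\kappa+\dots,\qquad
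 \Pi=\int uv\,\dd x,\quad
 \mathcal H=\int(u_xv+u^2v^2-2\epsilon u^2v)\,\dd x ,
 \label{eq:trace}
\end{equation}
and both $\Pi$ and $\mathcal H$ are conserved.

Equations~\eqref{eq:mft} imply
$(uv)_t=\partial_x(u_xv-uv_x+3u^2v^2-4\epsilon u^2v)$. This gives the virial identity
\begin{equation}
 \frac{\dd}{\dd t}\int xuv\,\dd x=-2\mathcal H-\int u^2v^2\,\dd x .
\end{equation}
As $t\to1$, the product $uv$ concentrates at $X$, so $\int xuv\,\dd x\to X\Pi$. At
$t=0$ the pulse does not contribute, since it sits at $x=0$. Elsewhere
Eq.~\eqref{eq:bc} gives $uv=-u_x/u$, so that
$\int xuv\,\dd x=\int\ln(u/\rho_i)\,\dd x$. This logarithm cancels the one in
Eq.~\eqref{eq:action}, leaving
\begin{equation}
 s=-2\mathcal H-X\Pi+\frac{N_1}{\rho_1}+\frac{N_2}{\rho_2}.
 \label{eq:virial}
\end{equation}
Comparing Eq.~\eqref{eq:trace} with the large-$\kappa$ expansion of
Eq.~\eqref{eq:Phi} gives Eq.~\eqref{eq:s}.

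Far from the origin the current is $2\epsilon\rho_i^2$. Therefore
$h(x,1)\simeq\rho_1x-N_1-2\epsilon\rho_1^2$ on the left, and
$h(x,1)\simeq\rho_2x+w+N_2-2\epsilon\rho_2^2$ on the right. These asymptotics fix the
residues of the integrals in Eq.~\eqref{eq:term} at $\kappa=-c_i$, which gives
Eq.~\eqref{eq:N}.

\section{Zeros of the amplitudes for $X=0$}\label{app:zeros}
We show that, for any regular solution, $\Omega(ik)$ never lies in $(-\infty,-1]$.
We have
\begin{equation}
 \Omega(ik)=-k^2e^{-k^2}\,\frac{C+iAk}{c_1c_2-k^2+ik(c_1+c_2)}.
\end{equation}
Suppose that $\Omega(ik)\le-1$. Then $k\ne0$, and the fraction is real, so it equals
$A/(c_1+c_2)$. It follows that
\begin{equation}
 C=A\,\frac{c_1c_2-k^2}{c_1+c_2},\qquad A>\frac{c_1+c_2}{k^2}.
 \label{eq:cross}
\end{equation}
Since $n_i>0$, the sign of $A$ is that of $\lambda$. Thus $\lambda>0$.

For $\lambda>0$, Eq.~\eqref{eq:term} shows that $a_-/d_1\to-\infty$ as
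$\kappa\uparrow-c_1$. As $\kappa\to-\infty$, the same ratio tends to
$1/[1+\lambda u(0^+,1)]>0$. So $a_-$ vanishes at some point $-z<-c_1$, and this $z$
satisfies Eq.~\eqref{eq:z}.

Put $B=(c_1+c_2)z-c_1c_2$, which is positive. The left side of Eq.~\eqref{eq:z} is
$z^2-B<z^2$. By Eq.~\eqref{eq:cross}, $Az-C>(B+k^2)/k^2>1$, so the right side exceeds
$z^2$. This is a contradiction.

Along a continuous family of regular solutions, zeros thus cannot cross the imaginary
axis. By Appendix~\ref{app:scat}, they cannot arrive from infinity either. The numbers
of zeros in the relevant half-planes keep their values at $\lambda=0$, where
$a_+=d_2$ and $a_-=d_1$. The single zero of $a_-$ is real, because $a_-$ is real on
the real axis.

We now factorize $1+\Omega$ on the imaginary axis into $a_-/(\kappa+z)$ and
$a_+(\kappa+z)/(d_1d_2)$, which gives Eq.~\eqref{eq:aminus}.
Equations~\eqref{eq:lam} and \eqref{eq:p0} then follow from Eq.~\eqref{eq:cong}, and
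Eq.~\eqref{eq:s0} follows from Eqs.~\eqref{eq:N}, \eqref{eq:trace} and
\eqref{eq:virial}.

\section{Independent checks: mean and variance}\label{app:checks}
We take $\rho_1<\rho_2$ and $\rho_2\ne q\rho_1$. The other cases follow by analyticity.

\emph{Expansion of the exact solution.}
Write $\langle\cdot\rangle=\int_{\mathcal C}(\cdot)\,e^g\,\dd\kappa/(2\pi i)$ and
$p'=\lambda-p_0$. Then $\langle-1/d_1\rangle=Z_1$, $\langle q/d_2\rangle=Z_2$, and
\begin{equation}
 J\equiv\Bigl\langle\frac{\kappa}{d_1d_2}\Bigr\rangle
 =\frac{\rho_1Z_1+\rho_2Z_2/q}{\rho_2-\rho_1}.
\end{equation}
Through first order in $\lambda$, the first of Eqs.~\eqref{eq:cond} gives
\begin{equation}
 e^{2\epsilon(m-w)}=Z_*-\rho_1p_0Z_1+\rho_2p'Z_2-(q\rho_1p_0+\rho_2p')J
 +\frac{\lambda}{4\epsilon Z_*}\langle\kappa^2\hat Z^2e^g\rangle .
\end{equation}
The second gives
\begin{equation}
 \frac{\lambda(\rho_2-q\rho_1)J}{Z_*}
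 =\frac{(\rho_2-q\rho_1)(\rho_1p_0+\rho_2p'/q)}{\rho_2-\rho_1},
\end{equation}
so that $p_0=\lambda Z_1/Z_*$. With $m=\bar m+\lambda\chi$, we obtain $\bar m$ and
Eq.~\eqref{eq:chi}.

\emph{Direct calculation.}
Let $G(x,t)=e^{-x^2/4t}/\sqrt{4\pi t}$. Without noise, the Cole--Hopf field
$Z=e^{-2\epsilon h}$ solves the heat equation. Its initial value $Z_0$ is $e^{-c_1x}$
for $x<0$ and $qe^{-c_2x}$ for $x>0$. Hence $Z(X,1)=Z_*$, which confirms $\bar m$.

As in Ref.~\cite{M}, the linear fluctuation $h_1$ of $h$ obeys
$(\partial_t-\partial_x^2)(Zh_1)=Z_x\xi/(\sqrt2\,\epsilon)$. Here $h_1(x,0)$ is a
two-sided Brownian motion with variance $\rho_i^2|x|$. With $F(x)=G(X-x,1)Z_0(x)$,
this gives
\begin{equation}
\begin{gathered}
 Z_*^2\chi=\frac I{2\epsilon^2}
 +\rho_1^2\int_{-\infty}^0\!\dd x\Bigl(\int_{-\infty}^xF\Bigr)^2
 +\rho_2^2\int_0^\infty\!\dd x\Bigl(\int_x^\infty F\Bigr)^2,\\
 I=\int_0^1\!\dd t\!\int\!\dd x\,Z_x^2\,G(X-x,1-t)^2 .
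\end{gathered}
\label{eq:direct}
\end{equation}
The kernel $K=G(2X-x-x',2\tau)\erfc(|x-x'|/\sqrt{8\tau})$ vanishes at $\tau=0$ and obeys
$(\partial_\tau-\partial_x^2-\partial_{x'}^2)K=4\delta(x-x')G(X-x,\tau)^2$. Therefore
$4I=\iint K|_{\tau=1}Z_0'(x)Z_0'(x')\,\dd x\,\dd x'$.

Write $\erfc=1-\erf$. The Laplace transform of $Z_0'$ is $\kappa\hat Z$, so the first
part gives $\langle\kappa^2\hat Z^2e^g\rangle$. For the second part we use, for $x>x'$,
\begin{equation}
 G(2X-x-x',2)\erf\frac{x-x'}{\sqrt8}
 =2\int_0^{(x-x')/2}\!G(X-x+l,1)\,G(X-x'-l,1)\,\dd l .
\end{equation}
The result is
\begin{equation}
 I=\tfrac14\langle\kappa^2\hat Z^2e^g\rangle
 -\iint_{x>x'}F(x)F(x')\,R\,\dd x\,\dd x',\qquad
 R=\int_0^\infty\frac{Z_0'(x+l)Z_0'(x'-l)}{Z_0(x)Z_0(x')}\,\dd l .
\end{equation}
With $\Delta=c_2-c_1$, the last integral equals
\begin{equation}
 R=\begin{cases}
 c_1^2|x|+c_1+qc_1^2/\Delta,&x'<x<0,\\
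 c_1c_2/\Delta,&x'<0<x,\\
 c_2^2x'-c_2+c_2^2/(q\Delta),&0<x'<x.
 \end{cases}
\end{equation}
The terms linear in $|x|$ and $x'$ cancel the two Brownian terms in
Eq.~\eqref{eq:direct}. The constant terms reproduce Eq.~\eqref{eq:chi}.

\section{Tails and the undriven limit}\label{app:tails}
\emph{Along the drive.}
We seek a solution for which $\Omega$ is exponentially small on the imaginary axis.
Then $\Psi$ is negligible and $a_-=c_1(1+\kappa/z)$. The second congruence in
Eq.~\eqref{eq:cong} now relates two quadratic polynomials modulo a cubic, so it is an
identity. For $z\ne c_2$ it gives $f_2=d_2$ and $f_1=a_-$, that is,
\begin{equation}
 p_0=\lambda,\qquad\lambda\rho_1=1-c_1/z .
\end{equation}
Then $Az-C=\lambda\rho_1(1-c_2/z)e^{2\epsilon(w-m)}$, and Eq.~\eqref{eq:z} gives
$z^2=2\epsilon(m-w)$. Thus $A$ and $C$ are of order $e^{-2\epsilon m}$, as assumed.
Equation~\eqref{eq:s0} reduces to $s=(z-c_1)^2/c_1$, which is Eq.~\eqref{eq:right}. It
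satisfies $\partial_ms=\lambda$.

\emph{Against the drive.}
Let $\lambda\to-\infty$ and put $L=2\epsilon(w-m)$. The field $v$ keeps the sign of
$-\lambda$, so $\lambda<p_0<0$. Together with $n_2>0$, this gives $p_0=\lambda+O(1)$.
Hence $C\simeq-\rho_1\rho_2\lambda^2e^L$, and $A/C$ is bounded.
Equation~\eqref{eq:lam} then requires $|C|\to\infty$, and Eq.~\eqref{eq:z} gives
$z^2=c_1c_2|C|^{-1}[1+O(z)]$.

Using $\int k^{-2}\ln(1+k^2/z^2)\,\dd k=2\pi/z$, we rewrite Eq.~\eqref{eq:lam} exactly as
\begin{equation}
 \frac\lambda{2\epsilon}=\frac1{2c_1}-\frac1{2c_2}
 +\int\frac{\dd k}{2\pi k^2}\ln\frac{|a_+(ik)a_-(ik)|}{c_1c_2(1+k^2/z^2)} .
\end{equation}
The logarithm equals $-\min(k^2,\ln|C|)$, up to terms that contribute $O(1)$ to the
integral. Therefore $\lambda\simeq-(4\epsilon/\pi)\sqrt{\ln|C|}$, and
$\ln|C|=L+O(\ln L)$. Integrating $\partial_ms=\lambda$ gives Eq.~\eqref{eq:left}.

\emph{No drive.}
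For $\epsilon=X=0$ we have $\Omega=(A\kappa+\omega)e^{\kappa^2}$. When $\omega>-1$,
the function $1+\Omega(ik)$ avoids the negative real axis and zero. The ratios
$\hat a_\pm=a_\pm/\kappa$ therefore stay free of zeros in their half-planes.

Equation~\eqref{eq:term} gives $\hat a_+(0)=1+\lambda\rho_2$, and Eq.~\eqref{eq:cong}
gives $\hat a_+(\kappa_0)=n_2/n_1$. Cauchy's formula yields
\begin{equation}
 \ln\frac{\hat a_+(\kappa_0)}{\hat a_+(0)}=-\frac12\ln(1+\omega)
 +\omega\,\mathrm{P.V.}\!\int\frac{\dd k}{2\pi}\,
 \frac{\ln[1+\Omega(ik)]}{ik(\omega+iAk)} .
\end{equation}
We insert $\ln(1+\Omega)=\int_0^1\Omega\,\dd\tau/(1+\tau\Omega)$, take the real part
and rescale $k$ by $|A|$. This gives Eq.~\eqref{eq:undriven}.

The right side of Eq.~\eqref{eq:undriven} increases with $A$, between the limits
$\mp\ln(1+\omega)/(2\omega)$. The left side takes these same two values at $p_0=0$ and
$p_0=\lambda$, and its derivative is $1/(\lambda n_1n_2)$. Since $n_1n_2$ decreases
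with $p_0$ and $A=\lambda wn_1n_2$, the two sides are monotone in $p_0$ in opposite
directions. They therefore cross exactly once.

\begin{thebibliography}{99}
\bibitem{MFT} L. Bertini, A. De Sole, D. Gabrielli, G. Jona-Lasinio, and C. Landim,
Rev. Mod. Phys. \textbf{87}, 593 (2015).
\bibitem{DGb} B. Derrida and A. Gerschenfeld, J. Stat. Phys. \textbf{137}, 978 (2009).
\bibitem{DGa} B. Derrida and A. Gerschenfeld, J. Stat. Phys. \textbf{136}, 1 (2009).
\bibitem{MMS} K. Mallick, H. Moriya, and T. Sasamoto,
Phys. Rev. Lett. \textbf{129}, 040601 (2022).
\bibitem{KLD} A. Krajenbrink and P. Le Doussal, Integrability and exact large deviations
of the weakly-asymmetric exclusion process, arXiv:2505.12034.
\bibitem{BSM} E. Bettelheim, N. R. Smith, and B. Meerson,
Phys. Rev. Lett. \textbf{128}, 130602 (2022).
\bibitem{BSM2} E. Bettelheim, N. R. Smith, and B. Meerson, Full statistics of
nonstationary heat transfer in the Kipnis--Marchioro--Presutti model, arXiv:2204.06278.
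\bibitem{KLDcross} A. Krajenbrink and P. Le Doussal, The crossover from the macroscopic
fluctuation theory to the Kardar--Parisi--Zhang equation controls the large deviations
beyond Einstein's diffusion, arXiv:2204.04720.
\bibitem{BM} E. Bettelheim and B. Meerson, Phys. Rev. E \textbf{110}, 014101 (2024).
\bibitem{M} B. Meerson, Exact nonstationary heat-excess statistics in the weakly
asymmetric Kipnis--Marchioro--Presutti model, arXiv:2611.31303.
\bibitem{MZ} B. Meerson, Large deviations of nonstationary mass transfer in a weakly
asymmetric zero-range process: an exact inverse-scattering solution, arXiv:2612.20705.
\bibitem{KMP} C. Kipnis, C. Marchioro, and E. Presutti,
J. Stat. Phys. \textbf{27}, 65 (1982).
\bibitem{Mc} E. McCulloch, Current fluctuations in the symmetric exclusion process with
quenched initial states, arXiv:2612.37776.
\bibitem{KN} D. J. Kaup and A. C. Newell, J. Math. Phys. \textbf{19}, 798 (1978).
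\end{thebibliography}
\end{document}
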